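\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\begin{document}

\title{Short Exponential Sums Related to Cusp Forms\\ beyond the Weyl Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(n)$ be the normalized Fourier coefficients of a Maass form or a holomorphic cusp form for the full modular group. We prove that the sum of $t(n)\,e(n\alpha)$ over $M\leqslant n\leqslant M+\Delta$ is
\[\ll\Delta^{1/6+\delta}\,M^{1/3-\delta}+\Delta\,M^{-1/4},\qquad\delta=1/2400,\]
uniformly in $\alpha\in\mathbb R$. The exponent in the bound towards the Ramanujan--Petersson conjecture does not appear, and the estimate is stronger than those previously known even for holomorphic forms. In particular, there is cancellation in sums somewhat shorter than $M^{2/5}$. We also obtain an asymptotic formula for the maximum over $\alpha$ when $M^{0.6999}\leqslant\Delta=o(M^{3/4})$.
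\end{abstract}

\section{Introduction and the main results}

\subsection{Cusp forms}

Throughout, $\psi$ is a fixed non-zero cusp form for $\mathrm{SL}_2(\mathbb Z)$. It is either an even or odd Maass form, or a holomorphic form of weight $\kappa$. Accordingly, $\psi(x+yi)$ equals
\[y^{1/2}\sum_{n\neq0}t(n)\,K_{i\kappa}(2\pi|n|y)\,e(nx)\quad\text{or}\quad
\sum_{n\geqslant1}t(n)\,n^{(\kappa-1)/2}\,e(n(x+yi)).\]
We need two facts about the size of the coefficients. The first is
\begin{equation}\label{individual}
t(n)\ll n^{\vartheta+\varepsilon},
\end{equation}
where $\vartheta=7/64$ for Maass forms \cite{KS} and $\vartheta=0$ for holomorphic forms \cite{De}. Any $\vartheta<1/4$ would serve us equally well. The second is
\begin{equation}\label{RS}
\sum_{x\leqslant n\leqslant x+y}|t(n)|^2\ll y+x^{3/5}\qquad(x\geqslant1,\ y\geqslant0).
\end{equation}
For Hecke eigenforms this follows from the Rankin--Selberg asymptotic formula; see \cite{Hu} for a statement covering both kinds of forms. It extends to their linear combinations.

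\subsection{Objects of study and earlier work}

For $1\leqslant\Delta\leqslant M$ and $\alpha\in\mathbb R$ we write
\[S(M,\Delta;\alpha)=\sum_{M\leqslant n\leqslant M+\Delta}t(n)\,e(n\alpha),\qquad T=\frac M\Delta.\]
We are interested in bounds which hold for every $\alpha$. One always has
\begin{equation}\label{long}
S(M,\Delta;\alpha)\ll M^{1/2},
\end{equation}
by Jutila \cite{Ju2} for holomorphic forms, and by J\"a\"asaari and Vesalainen \cite[Theorem 7]{JV} for Maass forms. The main theorem of \cite{JV} says that
\begin{equation}\label{JVbound}
S(M,\Delta;\alpha)\ll\Delta^{1/6-\vartheta}\,M^{1/3+\vartheta+\varepsilon}=\Delta^{1/2}\,T^{1/3+\vartheta}\,M^\varepsilon
\end{equation}
for $\Delta\ll M^{2/3}$. It extends work of Ernvall-Hyt\"onen and Karppinen \cite{EHK} on holomorphic forms. For those, the strongest estimate we are aware of is
\begin{equation}\label{EHbound}
S(M,\Delta;\alpha)\ll\Delta^{1/2}\,T^{1/3}\,M^\varepsilon+\Delta\,M^{-1/4},
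\end{equation}
from a preprint of Ernvall-Hyt\"onen \cite{EH}. It is non-trivial for $\Delta\gg M^{2/5+\varepsilon}$.

The exponent $1/3$ of $T$ is of Weyl type. It corresponds to the exponent $5/6$ of Flaminio, Forni and Tanis \cite{FFT} for twisted horocycle integrals. For long sums with certain non-linear phases, the Weyl barrier was passed by Holowinsky, Munshi and Qi \cite{HMQ}, and a sub-Weyl bound for the $L$-function of $\psi$ has been announced in \cite{HMSS}. We do not use these results.

\subsection{The results: a uniform bound for short sums}

\begin{theorem}\label{main}
Let $\delta=1/2400$. For $1\leqslant\Delta\leqslant M$ we have
\[S(M,\Delta;\alpha)\ll\Delta^{1/6+\delta}\,M^{1/3-\delta}+\min\bigl(\Delta\,M^{-1/4},M^{1/2}\bigr),\]
uniformly in $\alpha\in\mathbb R$.
\end{theorem}

The first term is $\Delta^{1/2}\,T^{1/3-\delta}$, and it dominates for $\Delta\leqslant M^{1399/1999}$. Thus $\vartheta$ in \eqref{JVbound} may be replaced by the negative number $-\delta$, and the range becomes longer. For example, for a Maass form and $\Delta=M^{1/2}$, the exponent of $M$ drops from $0.4713\ldots$ to $0.4164\ldots$ The theorem also improves \eqref{EHbound}, and it takes us below the length $M^{2/5}$.

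\begin{corollary}
For every $\gamma>799/1999=0.3996\ldots$ there is a $c>0$ such that $S(M,\Delta;\alpha)\ll\Delta^{1-c}$, uniformly for $M^\gamma\leqslant\Delta\leqslant M$ and $\alpha\in\mathbb R$.
\end{corollary}

\subsection{The results: the exact size of longer short sums}

The term $\Delta\,M^{-1/4}$ cannot be omitted, by the $\Omega$-results of Ernvall-Hyt\"onen and Karppinen surveyed in \cite[Section 1.5]{JV}. Where it dominates, we can determine the maximum of the sum asymptotically. Put
\[C_\psi=\frac1{\sqrt2}\,\max_{n\geqslant1}\frac{|t(n)|}{n^{1/4}}.\]

\begin{theorem}\label{asymptotic}
If $\Delta\,M^{-1399/1999}\to\infty$ and $\Delta\,M^{-3/4}\to0$, then
\[\max_{\alpha\in\mathbb R}|S(M,\Delta;\alpha)|\sim C_\psi\,\Delta\,M^{-1/4}.\]
\end{theorem}

Here $1399/1999=0.6998\ldots$ For Maass forms, the upper bounds of \cite{JV} have the right order only when $\Delta\gg M^{3/4}$.

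One expects Theorem \ref{main} to hold with $\Delta^{1/2}\,M^\varepsilon$ as the first term. We fall well short of this when $\Delta$ is small. The case $\Delta=1$ of that statement is the Ramanujan--Petersson conjecture.

\subsection{On the proof}

We start as in Jutila's method \cite{Ju1,Hux}, with a Farey dissection, Voronoi summation and the Cauchy--Schwarz inequality. This leaves a bilinear sum over pairs of Farey fractions, whose trivial estimate gives the exponent $1/3$. We find cancellation in it in two ways, depending on the rational approximations of $\alpha$.

Usually the points $(\overline h/k,1/k)$ attached to the fractions $h/k$ are well spaced, as one sees by the matrix counting of Bombieri and Iwaniec \cite{BI}. We then apply H\"older's inequality in both variables, following Vinogradov and Korobov, and use the double large sieve. The mean values which arise are estimated by the decoupling theorem of Guo and Zorin-Kranich \cite{GZK}. The combination of decoupling with the double large sieve goes back to Bourgain \cite{Bo}.

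For other $\alpha$ the points cluster along the orbits of a parabolic matrix, and we sum along the orbits. This is related to the approach of \cite{HMQ}. Our orbits may be very short, so we use Vinogradov's mean value theorem on average over them, in the manner of Heath-Brown \cite{HB}.

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$ and $\widehat w(\xi)=\int w(u)\,e(-\xi u)\,\mathrm du$. Implicit constants may depend on $\psi$, on $\varepsilon$ and on fixed weight functions. From Section \ref{near} on, $\varepsilon>0$ is small and fixed, $M$ is large, and $L=T^\varepsilon$. The notation $f\lessapprox g$ means $f\ll L^Cg$ with an absolute constant $C$. A quantity is negligible if it is $O(M^{-A})$ for as large an $A$ as we please. Families of points may contain repetitions.

\section{The Voronoi type summation formula}

We use the summation formula with the Bessel functions already replaced by their asymptotic expansions. For Maass forms this is Meurman's formula \cite[Theorem 2]{Me} together with the expansions recalled in \cite[Section 2]{JV}. For holomorphic forms, see \cite[Chapter 1]{Ju1}.

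\begin{theorem}\label{voronoi}
Let $c,A>0$. There are polynomials $g_\pm$ with $|g_\pm(0)|=2^{-1/2}$ such that, for $(h,k)=1$, $1\leqslant k\leqslant M^{1/2-c}$ and smooth $v$ supported in $[M/2,2M]$,
\begin{multline*}
\sum_nt(n)\,e\Bigl(\frac{nh}k\Bigr)v(n)=k^{-1/2}\sum_\pm\sum_{n=1}^\infty\frac{t(n)}{n^{1/4}}\,e\Bigl(-\frac{n\overline h}k\Bigr)\\
\cdot\int v(u)\,u^{-1/4}\,g_\pm\Bigl(\frac k{\sqrt{nu}}\Bigr)e\Bigl(\pm\frac{2\sqrt{nu}}k\Bigr)\mathrm du+O(M^{-A}\|v\|_1),
\end{multline*}
where $h\overline h\equiv1\pmod k$.
\end{theorem}

\section{Theorems on mean values}

The first tool is the double large sieve \cite[Lemma 2.4]{BI}.

\begin{lemma}\label{DLS}
Let $\mathbf x$ and $\mathbf y$ run over finite families in $\mathbb R^d$ with $|x_i|\leqslant X_i$ and $|y_i|\leqslant Y_i$, and let $|a_{\mathbf x}|,|b_{\mathbf y}|\leqslant1$. Then
\[\Bigl|\sum_{\mathbf x,\mathbf y}a_{\mathbf x}\,b_{\mathbf y}\,e(\mathbf x\cdot\mathbf y)\Bigr|^2\ll_dE\,E'\prod_i(1+X_iY_i),\]
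where $E$ counts the pairs with $|x_i-x_i'|\leqslant1/Y_i$ for all $i$, and $E'$ counts the pairs with $|y_i-y_i'|\leqslant1/X_i$ for all $i$.
\end{lemma}

The second is a consequence of Vinogradov's mean value theorem.

\begin{lemma}\label{weylsums}
Let $1\leqslant j\leqslant d$ and $H$ be positive integers, let $|c_m|\leqslant1$, and put
\[f(\beta)=\frac1H\sum_{m=1}^Hc_m\,e(\beta_1m+\dots+\beta_dm^d).\]
Let $\beta$ run over a finite family in $\mathbb R^d$, at most $E$ members of which have $\beta_j$ in any given interval of length $H^{-j}$ modulo one. Then
$\sum_\beta|f(\beta)|^{d(d+1)}\ll_dE\,H^\varepsilon$.
\end{lemma}

\paragraph{Proof.} Put $s=d(d+1)/2$. By orthogonality and the theorem of Bourgain, Demeter and Guth \cite{BDG}, the integral of $|f|^{2s}$ over $[0,1]^d$ is $\ll H^{\varepsilon-s}$. Since $f$ has degree at most $H^i$ in $\beta_i$, it is reproduced by a product of de la Vall\'ee Poussin kernels. H\"older's inequality therefore gives
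\[|f(\beta)|^{2s}\ll H^s\int_{[0,1]^d}|f(\beta')|^{2s}\bigl(1+H^j\operatorname{dist}(\beta_j-\beta_j',\mathbb Z)\bigr)^{-2}\,\mathrm d\beta'.\]
The sum of the last factor over $\beta$ is $O(E)$.\qed

\bigbreak
The third tool is decoupling. For integers $m,n\geqslant2$ let
\[\mathcal D=\mathcal D(m,n)=\{(i,j):0\leqslant i\leqslant m,\ 0\leqslant j\leqslant2,\ 1\leqslant i+j\leqslant n\},\]
and put $\mathcal K=\sum_{\mathcal D}(i+j)$ and $\Phi(x,y)=(x^iy^j)_{(i,j)\in\mathcal D}$. For a square $\theta=(x_0,y_0)+[0,\rho)^2$, let $A_\theta$ be the affine map of $\mathbb R^{\mathcal D}$ with $A_\theta\Phi(x,y)=\Phi(x_0+\rho x,y_0+\rho y)$. The following is the two-dimensional case of \cite[Theorem 1.1]{GZK}, transferred from the unit square by an affine change of variables.

\begin{theorem}\label{decoupling}
Let $p\geqslant\mathcal K$. Cut a square into $J^2$ equal squares $\theta$, where $J$ is a power of two. If the Fourier transform of $f_\theta$ is supported in $A_\theta([-2,2]^{\mathcal D})$ for each $\theta$, then
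\[\Bigl\|\sum_\theta f_\theta\Bigr\|_p^p\ll J^{2p-2-\mathcal K+\varepsilon}\sum_\theta\|f_\theta\|_p^p.\]
\end{theorem}

We apply it to a system of eighteen inequalities. Let $\mathcal E$ be the set of pairs $(i,j)\neq(0,0)$ of non-negative integers with $j\leqslant2$ and $2i+j\leqslant12$. Put
\[c_{ij}=\frac{13-2i-j}6,\qquad\text{so that}\qquad\sum_{\mathcal E}c_{ij}=19.\]

\begin{lemma}\label{count}
Let $P\geqslant2$ and $\rho=P^{-7/18}$. Let $\mathcal X$ be a finite family of points in a fixed bounded part of the plane, with $O(m)$ members in any square of side $\rho$. The number of solutions of
\[\sum_{\ell=1}^{22}x_\ell^i\,y_\ell^j-\sum_{\ell=23}^{44}x_\ell^i\,y_\ell^j\ll P^{-c_{ij}}\qquad((i,j)\in\mathcal E)\]
in points $(x_\ell,y_\ell)\in\mathcal X$ is $\ll P^{-4087/360+\varepsilon}\,(m\rho^{-2})^{43}\,|\mathcal X|$.
\end{lemma}

\paragraph{Proof.} Fix a Schwartz function $\phi_0$ with $|\phi_0|\geqslant1$ on $[-1,1]$, whose Fourier transform is supported in a sufficiently small interval $[-c,c]$. For a square $\theta$ and $\beta\in\mathbb R^{\mathcal E}$ put
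\[f_\theta(\beta)=\prod_{\mathcal E}\phi_0(\beta_{ij}P^{-c_{ij}})\sum_{(x,y)\in\mathcal X\cap\theta}e\Bigl(\sum_{\mathcal E}\beta_{ij}\,x^iy^j\Bigr).\]
Let $\Theta$ be a fixed square containing $\mathcal X$. By the positivity of Fej\'er's kernel, the number of solutions is $\ll P^{-19}\|f_\Theta\|_{44}^{44}$.

We subdivide $\Theta$ dyadically in seven steps. After each step the squares have side between $P^{-u}$ and $2P^{-u}$, with $u$ as in the table.
\[\begin{array}{c|ccccccc}
u&1/10&2/15&1/6&5/24&1/4&7/24&7/18\\\hline
\mathcal D&(5,5)&(4,5)&(3,5)&(4,4)&(3,4)&(2,4)&(3,3)\\
\mathcal K&44&39&30&29&25&18&17
\end{array}\]
In every column $\mathcal D\subset\mathcal E$, and $c_{ij}\geqslant(i+j)u$ for all $(i,j)\in\mathcal D$.

Consider one step, let $\theta$ be one of the new squares, and fix the variables $\beta_{ij}$ with $(i,j)\notin\mathcal D$. In the other variables $f_\theta$ has Fourier support in
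\[\Phi(\theta)+\prod_{\mathcal D}[-cP^{-c_{ij}},cP^{-c_{ij}}].\]
The $(i,j)$-coordinate of the linear part of $A_\theta^{-1}$ involves only the coordinates $(i',j')$ with $i'\leqslant i$ and $j'\leqslant j$, with coefficients $O(P^{(i+j)u})$. Since $c_{i'j'}\geqslant c_{ij}$, the support lies in $A_\theta([-2,2]^{\mathcal D})$. So we may apply Theorem \ref{decoupling} with $p=44$ inside each old square, and then integrate over the fixed variables.

The seven steps give
\[\|f_\Theta\|_{44}^{44}\ll P^{\varepsilon-\lambda}\,\rho^{-86}\sum_\theta\|f_\theta\|_{44}^{44},\]
where $\theta$ runs over the final squares and
\[\lambda=\frac{44}{10}+\frac{39+30}{30}+\frac{29+25+18}{24}+\frac{17\cdot7}{72}=\frac{4087}{360}.\]
Finally, $\|f_\theta\|_{44}^{44}\ll P^{19}\,m^{43}\,|\mathcal X\cap\theta|$ by the triangle inequality.\qed

\section{An estimate for bilinear sums}

For a finite family $\mathcal X$ in the plane, let $\mathcal N_P(\mathcal X)$ be the number of ordered pairs of its members, the diagonal included, with
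\[|x_1-x_2|\leqslant P^{-5/9}\quad\text{and}\quad|y_1-y_2|\leqslant P^{-7/18}.\]
By the Cauchy--Schwarz inequality, multiplying these two bounds by constants changes the count by at most a constant factor.

\begin{proposition}\label{bilinear}
Let $\sigma=1/262$, and let $A(x,y)$ be a fixed smooth function with compact support in $\{x\neq0\}$. Let $P$ be large, and let $\mathcal X$ and $\mathcal X'$ be families of at most $P^2$ points. For any coefficients $a$ and $b$ of modulus at most one,
\begin{multline*}
\sum_{(x,y)\in\mathcal X}\,\sum_{(x',y')\in\mathcal X'}a_{x,y}\,b_{x',y'}\,A(x-x',y-y')\,e\Bigl(P^2\,\frac{(y-y')^2}{x-x'}\Bigr)\\
\ll P^{17/18-\sigma}\,\mathcal N_P(\mathcal X)^{1/2}\,\mathcal N_P(\mathcal X')^{1/2}.
\end{multline*}
\end{proposition}

\paragraph{Proof.} Cut the plane into small squares of fixed size. Each interacts with $O(1)$ others, so by the Cauchy--Schwarz inequality it is enough to treat one pair of squares. After a translation, all coordinates are bounded and $|x-x'|\asymp1$. We remove $A$ by Fourier inversion.

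Next cut both squares into vertical strips of width $P^{-1/6}$. By another application of the Cauchy--Schwarz inequality, it suffices to prove the estimate for one pair of strips, with $P^{7/9}=\rho^{-2}$ in place of $P^{17/18}$. Let the strips be centred at $x_0$ and $x_0'$, and put
\[u=P^{1/6}\,\frac{x-x_0}{x-x_0'},\quad v=\frac y{x-x_0'},\quad
u'=P^{1/6}\,\frac{x'-x_0'}{x'-x_0},\quad v'=\frac{y'}{x'-x_0}.\]
These are bounded. The map $(P^{1/6}x,y)\mapsto(u,v)$ is bi-Lipschitz on the first strip, and likewise on the second. A direct computation gives
\[\frac{(y-y')^2}{x-x'}=\frac{y^2}{x-x_0'}+\frac{y'^2}{x_0-x'}
+(x_0-x_0')\,\frac{2vv'-P^{-1/6}(v^2u'+uv'^2)}{1-P^{-1/3}uu'}.\]
The first two terms go into the coefficients. In the third we expand the denominator into a geometric series and keep six terms. After multiplication by $P^2$, the remainder has bounded derivatives of all orders in $u,v,u',v'$, so its exponential can also be removed by Fourier inversion. We are left with a bilinear sum $\Sigma$ with the phase
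\[(x_0-x_0')\sum_{i=0}^5(uu')^i\bigl(2P^{c_{i1}}\,vv'-P^{c_{i2}}\,(v^2u'+uv'^2)\bigr).\]
As $c_{i2}=c_{i+1,0}$, this pairs the monomials $u^iv^j$, $(i,j)\in\mathcal E$, bijectively with the same monomials in $u',v'$. On either side, the monomial with index $(i,j)$ has a coefficient of size $P^{c_{ij}}$.

Cover the $(u,v)$-plane by a grid of side $\rho$. At the cost of logarithms, we may suppose that every occupied square holds $\asymp m$ points of $\mathcal X$. Then $m|\mathcal X|\ll\mathcal N_P(\mathcal X)$ and $|\mathcal X|\ll m\rho^{-2}$. We do the same for $\mathcal X'$, with $m'$ in place of $m$.

H\"older's inequality with exponent $22$, applied in each variable in turn, gives
\[|\Sigma|^{484}\leqslant(|\mathcal X|\,|\mathcal X'|)^{462}\,|\Sigma^*|.\]
Here $\Sigma^*$ is a bilinear sum over $\mathcal X^{22}\times\mathcal X'^{22}$, with coefficients of modulus at most one, in whose phase each monomial is replaced by its sum over the $22$ points. By Lemmas \ref{DLS} and \ref{count},
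\[|\Sigma|^{968}\ll P^{19-4087/180+\varepsilon}\,(|\mathcal X|\,|\mathcal X'|)^{925}\,(mm'\rho^{-4})^{43}.\]
The exponent of $P$ is $\varepsilon-667/180$. Using $|\mathcal X|\,|\mathcal X'|\ll mm'\rho^{-4}$, we obtain
\[\Sigma\ll P^{\varepsilon-667/174240}\,\rho^{-2}\,(m|\mathcal X|)^{1/2}\,(m'|\mathcal X'|)^{1/2},\]
and $667/174240>1/262$.\qed

\section{Smooth sums near rational points}\label{near}

Let $w$ be a smooth function supported in $[0,1]$, and put
\[S_w=\sum_nt(n)\,e(n\alpha)\,w\Bigl(\frac{n-M}\Delta\Bigr).\]
Both main theorems will follow from the next estimate.

\begin{theorem}\label{smooth}
For $1\leqslant\Delta\leqslant M^{3/4}$ and $M\to\infty$, we have
\[|S_w|\leqslant(C_\psi\|w\|_1+o(1))\,\Delta\,M^{-1/4}+O(\Delta^{1/2}\,T^{1/3-\delta}).\]
This is uniform in $\alpha$ and $\Delta$, and in $w$ subject to fixed bounds $w^{(j)}\ll_j1$.
\end{theorem}

Its proof occupies Sections \ref{near}--\ref{away}. Note that $T\geqslant M^{1/4}$. We set
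\[D=T^{1/2370},\qquad R=D^{792},\qquad N=D^{1578},\qquad K=(R\Delta)^{1/2},\]
so that
\begin{equation}\label{parameters}
RN=T,\qquad NK^2=M,\qquad RN^{1/2}=ND^3,\qquad N^{1/2}=T^{1/3-1/2370}.
\end{equation}
Thus any contribution $\lessapprox(\Delta N)^{1/2}$ is acceptable.

By Dirichlet's theorem, we can write $\alpha=h_0/k_0+\eta$ with $(h_0,k_0)=1$, $1\leqslant k_0\leqslant\Delta^{1/2}$ and $k_0|\eta|\leqslant\Delta^{-1/2}$. The quality of the approximation is measured by
\[B=1+\Delta|\eta|,\qquad Y=\frac\Delta{k_0^2B^2},\qquad Z=YB.\]
We have $Z\geqslant Y\geqslant1/4$ and $k_0^2=\Delta/(ZB)$.

\paragraph{Proof of Theorem \ref{smooth} when $Z\geqslant RL^{-3}$.} Apply Theorem \ref{voronoi} with the fraction $h_0/k_0$. The integrals have phases $\eta u\pm2\sqrt{nu}/k_0$. Repeated integration by parts shows that we need only keep the terms with
\begin{equation}\label{resonance}
\Bigl|\Delta\eta\pm\sqrt{nZB/T}\Bigr|\leqslant L+2B/T.
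\end{equation}
These $n$ lie in an interval of length $\ll L^2T/Z+1/Y$. Each term has modulus at most
\begin{equation}\label{oneterm}
(2^{-1/2}+o(1))\,\|w\|_1\,|t(n)|\,n^{-1/4}\,k_0^{-1/2}\,\Delta\,M^{-1/4},
\end{equation}
and $k_0^{-1/2}\,\Delta\,M^{-1/4}=\Delta^{1/2}(ZB/T)^{1/4}$.

Suppose first that $Z\leqslant L^3T$, so that the interval has length $\lessapprox T/Z$. If $B\leqslant L^2$, then $n\lessapprox T/Z$, and by \eqref{RS} the total is $\lessapprox(\Delta T/Z)^{1/2}$. If $B>L^2$, then $n\asymp T/Y\ll T$, and by \eqref{RS} the total is
\[\lessapprox\Bigl(\frac{\Delta Z}T\Bigr)^{1/2}\Bigl(\frac TZ\Bigr)^{1/2}\Bigl(\frac TZ+T^{3/5}\Bigr)^{1/2}.\]
Both bounds are $\lessapprox(\Delta N)^{1/2}$.

Suppose next that $Z>L^3T$. If $B\leqslant2L$, no $n\geqslant1$ satisfies \eqref{resonance}. Otherwise only one sign occurs, $n\asymp T/Y$, and the interval has length $\ll1/L+1/Y$. If there is a single term, then \eqref{oneterm} gives what we want. If there are several, then $Y\ll1$. There are then $O(1)$ terms, all with $n\gg T$, and they contribute $o(\Delta M^{-1/4})$ by \eqref{individual}.\qed

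\bigbreak
In Sections \ref{transformation}--\ref{away} we assume that $Z<RL^{-3}$, and prove that $S_w\lessapprox(\Delta N)^{1/2}$. We shall use the norm
\[\|(h,k)\|=\Delta^{1/2}|h-k\alpha|+\Delta^{-1/2}|k|\]
on column vectors. It satisfies $|\det(\mathbf v,\mathbf v')|\leqslant\|\mathbf v\|\,\|\mathbf v'\|$, and the vector $\mathbf v_0=(h_0,k_0)$ has norm $Y^{-1/2}\leqslant2$.

\section{A transformation of smoothed exponential sums}\label{transformation}

\subsection{A smooth Farey dissection}

To a matrix $p=\left(\begin{smallmatrix}h&l\\k&\overline h\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ with $k\neq0$ we attach the coordinates
\[x_p=\frac{\overline h}k,\qquad y_p=\frac Kk,\qquad z_p=\Delta\Bigl(\frac hk-\alpha\Bigr).\]
Let $\mathcal M$ be the set of such matrices with $k>0$, and let $\mathcal M_0$ be the subset where $0\leqslant x_p<1$. The elements of $\mathcal M_0$ correspond to the reduced fractions $h/k$. The other elements of $\mathcal M$ arise by adding integers to $x_p$.

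Fix a smooth even function $\phi$, with values in $[0,1]$, which equals one on $[-1,1]$ and vanishes outside $[-2,2]$.

\begin{lemma}\label{partition}
There is a fixed smooth function $\chi(x,y,\xi)\geqslant0$ on $\{y>0\}$ such that
\[\sum_{p\in\mathcal M_0}\chi(x_p,y_p,K(k\beta-h))=1\qquad(\beta\in\mathbb R),\]
and the terms with $y_p\leqslant1/2$ vanish. It has period one in $x$, vanishes for $|\xi|\geqslant2$, is independent of $y$ for $y\geqslant6$, and has bounded derivatives of every order for $y\geqslant1/4$.
\end{lemma}

\paragraph{Proof.} Let $\omega$ be smooth and non-decreasing, zero on $(-\infty,1]$ and one on $[2,\infty]$. The product
\[\Pi(u)=\prod_{h/k}\bigl(1-\phi(K(k\beta-h))\,\omega(u/k)\bigr)\]
equals one for $u\leqslant1$. By Dirichlet's theorem, a factor with $k\leqslant K$ vanishes for all $u\geqslant2K$. Expand $1=-\int\Pi'(u)\,\mathrm du$ by the product rule. The term in which the factor of $h/k$ is differentiated vanishes if $k\geqslant2K$.

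In this term put $\xi=K(k\beta-h)$, and write the other fractions as $(h',k')=\pm p\,(r,s)$ with $s\geqslant1$ and $\gcd(r,s)=1$. Then $k'=k\,|r+sx_p|$ and $K(k'\beta-h')=\pm((r+sx_p)\xi+sy_p)$. So the term equals $\chi(x_p,y_p,\xi)$, where
\[\chi(x,y,\xi)=\phi(\xi)\int_1^2\omega'(u)\prod_{r,s}\Bigl(1-\phi\bigl((r+sx)\xi+sy\bigr)\,\omega\Bigl(\frac u{|r+sx|}\Bigr)\Bigr)\mathrm du.\]
The extra factor with $k'=0$ equals one, because $\phi(K)=0$. Only the factors with $|r+sx|\leqslant2$ and $sy<6$ can differ from one, and the stated properties follow.\qed

\subsection{Voronoi summation and the Cauchy--Schwarz inequality}

Fix a smooth function $V\geqslant0$, compactly supported in $(0,\infty)$, with $V\geqslant1$ on $[1/2,2]$.

\begin{proposition}\label{reduction}
We have $|S_w|^2\lessapprox1+\Delta\sup G$, where
\[G=\frac{\Lambda\nu}R\sum_nV\Bigl(\frac n{\nu^2N}\Bigr)\Bigl|\sum_{p\in\mathcal M_0}a_p\,e\bigl(-Tz_p-nx_p\pm2\sqrt{nN}\,y_p\bigr)\Bigr|^2.\]
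The supremum is over both signs, over $1/2\leqslant\Lambda\leqslant2R$ and $N^{-1/2}\leqslant\nu\leqslant L$, and over coefficients $a_p=a(x_p,y_p,z_p)$. Here the function $a$ has period one in $x$, is supported in $\Lambda/2\leqslant y\leqslant2\Lambda$ and $|z|\leqslant6L$, and satisfies
\begin{equation}\label{lipschitz}
a,\ \partial_xa,\ \Lambda\,\partial_ya,\ \partial_za\ll1.
\end{equation}
\end{proposition}

\paragraph{Proof.} Let $U$ be smooth, supported in $[1/2,2]$ and equal to one on $[1,3/2]$. Then
\[e(n\alpha)\,w\Bigl(\frac{n-M}\Delta\Bigr)=U\Bigl(\frac nM\Bigr)e(M\alpha)\,\Delta\int\widehat w(\Delta(\beta-\alpha))\,e(\beta(n-M))\,\mathrm d\beta.\]
We insert the partition of Lemma \ref{partition}. The range $|\beta-\alpha|>L/\Delta$ contributes negligibly, even when estimated by absolute values.

A term which does not vanish identically on $|\beta-\alpha|\leqslant L/\Delta$ must have $k\geqslant\Delta/K$. Indeed, otherwise $|k\alpha-h|\leqslant3L/K$, so that $\|(h,k)\|\leqslant4LR^{-1/2}$. The determinant of $(h,k)$ and $\mathbf v_0$ would then be zero. Hence $(h,k)=\mathbf v_0$ and $Y\geqslant R/(16L^2)$, contrary to our assumption on $Z$. So such a term has $1/2\leqslant y_p\leqslant R$ and $|z_p|\leqslant3L$.

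With negligible error, we may therefore attach to each $p$ the weight $\phi(z_p/3L)\sum_\Lambda\varphi(y_p/\Lambda)$. Here $\varphi$ gives a smooth dyadic partition of unity and is supported in $[1/2,2]$, and $\Lambda$ runs over the powers of two in $[1/2,2R]$. Apart from this weight, the contribution of $p$ to $S_w$ is
\[e(-Tz_p)\,\frac\Delta{kK}\sum_nt(n)\,e\Bigl(\frac{nh}k\Bigr)U\Bigl(\frac nM\Bigr)F\Bigl(\frac{n-M}{kK}\Bigr),\]
where, with $(x,y,z)=(x_p,y_p,z_p)$,
\[F(v)=\int\widehat w(z+\xi y/R)\,\chi(x,y,\xi)\,e(\xi v)\,\mathrm d\xi.\]
As $y\ll R$, the function $F$ and its images under $\partial_x$, $y\partial_y$ and $\partial_z$ are Schwartz functions of $v$ with uniform bounds.

Since $k\leqslant4K=4(M/N)^{1/2}$, Theorem \ref{voronoi} applies. It turns this contribution into
\[\Bigl(\frac{\Delta y}R\Bigr)^{1/2}N^{-1/4}\sum_\pm\sum_n\frac{t(n)}{n^{1/4}}\,e\bigl(-Tz-nx\pm2\sqrt{nN}\,y\bigr)\,W_\pm(n;x,y,z),\]
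where, with $s=1+v/(Ny)$,
\[W_\pm=\int F(v)\,U(s)\,s^{-1/4}\,g_\pm\Bigl(\frac1{y\sqrt{nNs}}\Bigr)e\Bigl(\pm\frac{2v\sqrt{n/N}}{1+\sqrt s}\Bigr)\mathrm dv.\]
The derivative of the phase in $v$ is $\pm\sqrt{n/(Ns)}$. Integration by parts gives $W_\pm\ll_A(1+n/N)^{-A}$. The same bound holds after applying any fixed number of the operators $n\partial_n$, $\partial_x$, $y\partial_y$ and $\partial_z$.

Split the sum over $n$ by the weights $\varphi(n/(\nu^2N))$, where $\nu^2N=1,2,4,\dots$ The pieces with $\nu>L$ are negligible. In each other piece we take out the factor $(\Delta\Lambda/(R\nu N))^{1/2}$. By Mellin inversion in $n$, the remaining smooth weight has the form
\[\int a_\tau(x,y,z)\,n^{i\tau}\,\frac{\mathrm d\tau}{1+\tau^2},\]
where each $a_\tau$ is as in the statement. We conclude by the Cauchy--Schwarz inequality in $n$, using $\sum_{n\leqslant2\nu^2N}|t(n)|^2\ll\nu^2N$.\qed

\bigbreak
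It remains to prove that
\begin{equation}\label{goal}
G\lessapprox N.
\end{equation}

\section{The spacing of the Farey fractions}

Call $p\in\mathcal M$ \emph{admissible} if $\Lambda/4\leqslant y_p\leqslant4\Lambda$ and $|z_p|\leqslant7L$. Put $Q=R/\Lambda^2$, so that $k^2\asymp Q\Delta$ for admissible $p$. The numbers $z_p$ belonging to distinct admissible fractions are $\gg1/Q$ apart. Hence there are $\lessapprox1+Q$ such fractions.

If $Q<L$, then \eqref{goal} holds by the trivial estimate, since $\Lambda\ll R$. From now on $Q\geqslant L$, and so $k>k_0$.

Let $\gamma_0\in\mathrm{SL}_2(\mathbb Z)$ be the parabolic map $\mathbf v\mapsto\mathbf v+\det(\mathbf v,\mathbf v_0)\,\mathbf v_0$. For admissible $p$ put
\[r=hk_0-h_0k\neq0,\qquad\zeta_p=z_p+\Delta\eta=\frac{\Delta r}{kk_0}.\]
The bottom row of $\gamma_0^mp$ is $(k_m,\,x_pk_m-mk_0^2/k)$, where $k_m=k+mrk_0$, and $r$ is unchanged. If $k_m\neq0$, the coordinates of $\gamma_0^mp$ are therefore
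\begin{equation}\label{orbit}
y(m)=\frac{y_p}{1+\frac{m\zeta_p}{ZB}},\qquad\zeta(m)=\frac{\zeta_p}{1+\frac{m\zeta_p}{ZB}},\qquad x(m)=x_p+\frac{k_0}{rK}\,(y(m)-y_p).
\end{equation}
Here $|\zeta_p|\ll LB$ and $k_0/(|r|K)\leqslant R^{-1/2}$.

\begin{lemma}\label{spacing}
Let $0<a\leqslant T$ and $0<b\ll\Lambda$. The number of pairs of admissible $p\in\mathcal M$ and $q\in\mathcal M_0$ with $x_p-x_q\ll a$ and $y_p-y_q\ll b$ is
\[\lessapprox Q+Q^2a^2+Q^2\,\frac{ab}\Lambda+Q\min\Bigl(Y,\frac{Zb}\Lambda\Bigr).\]
The last term comes only from pairs with $x_p-x_q\ll\Lambda R^{-1/2}$.
\end{lemma}

\paragraph{Proof.} Let $h/k$ and $h'/k'$ be the fractions of $p$ and $q$, and let $(c,d)$ be the bottom row of $\gamma=pq^{-1}$. The pair is determined by $\gamma$ and $h'/k'$, and
\[c=kk'(x_q-x_p),\qquad\frac k{k'}=c\,\frac{h'}{k'}+d.\]
In the coordinates $(\Delta^{1/2}(h-k\alpha),\Delta^{-1/2}k)$, the matrix of $\gamma$ is
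\[\begin{pmatrix}1&z_p\\0&1\end{pmatrix}\begin{pmatrix}k'/k&0\\c/\Delta&k/k'\end{pmatrix}\begin{pmatrix}1&-z_q\\0&1\end{pmatrix}.\]
Split dyadically according to $1+|c|/\Delta\asymp X$, where $1\leqslant X\ll1+Qa$. Then $\gamma$ has operator norm $\lessapprox X$.

Complete $\mathbf v_0$ to a basis $\mathbf v_0,\mathbf v_1$ of $\mathbb Z^2$. Reducing $\mathbf v_1$ modulo $\mathbf v_0$, we can arrange that $\|\mathbf v_1\|\ll Y^{1/2}$. In this basis the diagonal entries and the lower left entry of $\gamma$ are, up to sign,
\[\det(\gamma\mathbf v_0,\mathbf v_1),\qquad\det(\mathbf v_0,\gamma\mathbf v_1),\qquad\det(\mathbf v_0,\gamma\mathbf v_0).\]
All three are $\lessapprox X$.

Suppose that the third is non-zero. The first two are inverse to each other modulo the third, so there are $\lessapprox X^2$ such matrices. If $X\ll1$, they give $\lessapprox Q$ pairs. For larger $X$, the condition $k/k'=1+O(b/\Lambda)$ confines $z_q$ to an interval of length $\ll b/(\Lambda X)$. This leaves $\ll1+Qb/(\Lambda X)$ choices of $q$. Summing over $X$ gives the first three terms.

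In the remaining case $p=\pm\gamma_0^mq$ for some $m\in\mathbb Z$. Changing the sign of a matrix changes the sign of $y$ and preserves $x$ and $\zeta$. So \eqref{orbit} gives $x_p-x_q\ll\Lambda R^{-1/2}$, and
\[\Bigl|1+\frac{m\zeta_q}{ZB}\Bigr|=1+O\Bigl(\frac b\Lambda\Bigr),\qquad m=ZB\Bigl(\frac1{\zeta_p}-\frac1{\zeta_q}\Bigr).\]
For each $q$, the first relation allows $\ll1+ZBb/(\Lambda|\zeta_q|)$ values of $m$.

If $B>20L$, then $|\zeta_p|,|\zeta_q|\asymp B$, and the second relation also gives $m\lessapprox Y$. This yields the stated bound. If $B\leqslant20L$, we use the spacing of the $\zeta_q$ and $|\zeta_q|\geqslant\Delta/(k'k_0)\gg1/Q$ to get $\sum_q|\zeta_q|^{-1}\lessapprox Q$. The number of pairs is then $\lessapprox Q+QZb/\Lambda$. This suffices, because now $Zb/\Lambda\lessapprox Y$.\qed

\section{Smooth sums away from rational points}\label{away}

\subsection{Poisson summation and the trivial estimate}

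Opening the square in $G$ and applying Poisson summation, we get
\[G=\frac{\Lambda\nu^3N}R\sum_{q\in\mathcal M_0}\sum_{p\in\mathcal M}a_p\,\overline{a_q}\,e(Tz_q-Tz_p)\,I(x_p-x_q,y_p-y_q),\]
where
\[I(x,y)=\int V(s)\,e\bigl(-N\nu^2xs\pm2N\nu y\sqrt s\bigr)\,\mathrm ds.\]
By a smooth partition of unity, split $G$ into $\lessapprox1$ parts $G_b$ with $|y_p-y_q|\asymp b$, where $L/(N\nu)\leqslant b\ll\Lambda$. The first part, with $b=L/(N\nu)$, also includes all smaller differences. Put
\[P=(N\nu b)^{1/2}.\]
In the first part, only $x\ll b/\nu$ matters, and $I\ll1\lessapprox P^{-1}$. In the other parts, only $|x|\asymp b/\nu$ matters. There, by stationary phase, $I$ multiplied by the weight from the partition equals
\begin{equation}\label{saddle}
P^{-1}A\Bigl(\frac{\nu x}b,\frac yb\Bigr)e\Bigl(\frac{Ny^2}x\Bigr)+O(P^{-3}).
\end{equation}
The function $A$ is fixed and smooth, and is supported where both arguments have modulus $\asymp1$.

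We first estimate $G_b$ by absolute values, using Lemma \ref{spacing} with $a=b/\nu$. The term $Q$ contributes $\lessapprox N$. The last term is needed only if $b\lessapprox\Lambda R^{-1/2}$, a condition which the first part also satisfies. It then contributes
\[\lessapprox ZN^{1/2}\,b^{1/2}\,\Lambda^{-2}\lessapprox R^{3/4}N^{1/2}\leqslant N.\]
Since $ab/\Lambda\lessapprox a^2$, we obtain by \eqref{parameters}
\[G_b\lessapprox N+ND^3\,\nu^{1/2}\,b^{3/2}\,\Lambda^{-3}.\]
This is sufficient unless $\nu^{1/2}b^{3/2}\Lambda^{-3}\geqslant D^{-3}$. We may thus assume that
\begin{equation}\label{ranges}
\nu\gtrapprox D^{-6},\qquad\Lambda\lessapprox D^2,\qquad b\gtrapprox\Lambda^2D^{-2},\qquad P\gtrapprox D^{785}.
\end{equation}
The error term in \eqref{saddle} is now harmless, and
\begin{equation}\label{GB}
G_b\lessapprox N+\Lambda\,R^{-1}N^{1/2}\,\nu^{5/2}\,b^{-1/2}\,|\mathcal B|,
\end{equation}
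where
\[\mathcal B=\sum_{q\in\mathcal M_0}\sum_{p\in\mathcal M}a_p\,\overline{a_q}\,A\Bigl(\frac{\nu(x_p-x_q)}b,\frac{y_p-y_q}b\Bigr)e\Bigl(Tz_q-Tz_p+N\,\frac{(y_p-y_q)^2}{x_p-x_q}\Bigr).\]
In this sum, each fraction is represented by $\ll1+b/\nu\lessapprox\Lambda/\nu$ matrices $p$.

\subsection{The case $Y\leqslant D^{45}$ or $Z\leqslant D^{350}$}

Apply Proposition \ref{bilinear} to the points $(\nu x_p/b,y_p/b)$ and $(\nu x_q/b,y_q/b)$. The close pairs are counted by Lemma \ref{spacing}, with $b\nu^{-1}P^{-5/9}$ and $bP^{-7/18}$ in the roles of $a$ and $b$. By \eqref{ranges}, the second term of that lemma is now smaller than the third. Hence
\[\mathcal B\lessapprox\Bigl(\frac\Lambda\nu\Bigr)^{1/2}P^{17/18-\sigma}\Bigl(\frac{Q^2b^2}{\nu\Lambda}\,P^{-17/18}+Q+Q\min(Y,ZP^{-7/18})\Bigr).\]
Inserting this into \eqref{GB} gives
\[G_b\lessapprox N+ND^3\,\nu\,b^{3/2}\,\Lambda^{-7/2}\,P^{-\sigma}+N\,P^{-1/18-\sigma}\bigl(1+\min(Y,ZP^{-7/18})\bigr).\]
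As $P^2=N\nu b$, the middle term is $\lessapprox ND^3N^{-\sigma/2}=ND^{3-789/262}\leqslant N$. By \eqref{ranges} we have $P^{1/18+\sigma}\geqslant D^{46}$ and $P^{4/9+\sigma}\geqslant D^{351}$, so the last term is $\ll N$. This proves \eqref{goal} in the present case.

\subsection{The case $Y>D^{45}$ and $Z>D^{350}$}

Fix $q$, and let $\mathcal B_q$ be the sum over $p$ in $\mathcal B$. We shall show that
\begin{equation}\label{orbitgoal}
\mathcal B_q\lessapprox Q\,\Lambda\,\nu^{-1}\,D^{-4}.
\end{equation}
There are $\lessapprox Q$ values of $q$, and $b^{-1/2}\lessapprox D$. So \eqref{GB} will give $G_b\lessapprox N+RN^{1/2}D^{-3}\ll N$, as required.

\paragraph{Shifting along the orbits.} Put $H=\lfloor D^{40}\rfloor$. Regard $\mathcal B_q$ as a sum over all of $\mathrm{SL}_2(\mathbb Z)$, replace $p$ by $\gamma_0^mp$, and average over $1\leqslant m\leqslant H$.

By \eqref{orbit}, a shift by $|m|\leqslant H$ changes $x$ and $y$ by $\lessapprox\Lambda H/Z$, and it changes $z$ by $\lessapprox H/Y\leqslant D^{-5}$. So every $p$ which occurs is admissible and satisfies $|x_p-x_q|\asymp b/\nu$ and $y_p-y_q\ll b$. There are $\lessapprox Q\Lambda/\nu$ of them. By \eqref{lipschitz} and \eqref{ranges}, the factor $aA$ changes by $\lessapprox D^{-5}$ under the shift.

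We may discard the $p$ with $|\zeta_p|\leqslant BD^{-4}$. They exist only if $B\ll L$, and they represent $\lessapprox QD^{-4}$ fractions. Thus it is enough to prove the bound \eqref{orbitgoal} for
\begin{equation}\label{shifted}
\sum_p\Bigl|\frac1H\sum_{m=1}^He\bigl(g(\zeta_p,m)+f_p(m)\bigr)\Bigr|,
\end{equation}
taken over the remaining $p$, where
\[g(\zeta,m)=\frac{-T\zeta}{1+m\zeta/(ZB)},\qquad f_p(m)=N\,\frac{(y(m)-y_q)^2}{x(m)-x_q}.\]

\paragraph{Reduction to polynomials.} Let $j\geqslant3$ be the least integer with $TZ^{-j-1}\leqslant D^{24}$, and put $X=TZ^{-j}$. Since $D^{350}<Z<D^{792}$, we have $j\leqslant6$ and
\begin{equation}\label{Xlower}
X\geqslant D^{-6}\quad\text{if }j=3,\qquad X\geqslant D^{24}\quad\text{if }j\geqslant4.
\end{equation}
Also $X\leqslant T^{1/(j+1)}D^{24}$. It follows that
\begin{equation}\label{Xupper}
XH^j\leqslant D^{737},\qquad T(H/Z)^{j+2}\leqslant D^{24}H^8Z^{-1}\leqslant D^{-6}.
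\end{equation}

Put $\zeta_0=\Delta\eta$ and $c_m=e(g(\zeta_0,m))$; these do not depend on $p$. The coefficient of $m^i$ in $g(\zeta_p,m)-g(\zeta_0,m)$ is
\[g_i(\zeta_p)=(-1)^{i+1}\,T\,(ZB)^{-i}\,(\zeta_p^{i+1}-\zeta_0^{i+1})\ll TL\,(CL/Z)^i\]
for a constant $C$.

For complex $m$ with $|m|\leqslant ZD^{-3}$, both $y(m)-y_p$ and $x(m)-x_p$ are $\lessapprox b/D$, by \eqref{orbit} and \eqref{ranges}. In this disc $f_p$ is therefore holomorphic and $\ll N\nu b\lessapprox TD^{-790}$. Its $i$th Taylor coefficient is $\lessapprox TD^{-790}(D^3/Z)^i$.

By \eqref{Xupper}, the terms of degree at least $j+2$ in the two expansions add up to $O(D^{-5})$ for $m\leqslant H$, and we may drop them. The inner sum in \eqref{shifted} then takes the form considered in Lemma \ref{weylsums}, with $d=j+1$ and
\[\beta_j=g_j(\zeta_p)+O(H^{-j}).\]

\paragraph{The distribution of $\beta_j$.} The set where $|\zeta-\zeta_0|\leqslant7L$ and $|\zeta|\geqslant BD^{-4}$ consists of at most two intervals. On each of them $g_j'$ is monotonic and
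\[XD^{-4j}\ll|g_j'|\lessapprox X.\]
Consider the subset where $g_j$ lies in a given interval of length $O(H^{-j})$ modulo one. It has $\lessapprox1+X$ components, and its measure is $\lessapprox H^{-j}(1+D^{4j}/X)$. The $\zeta_p$ of distinct fractions are $\gg1/Q$ apart, and $1+X\ll QH^{-j}$ by \eqref{Xupper}, since $Q\gtrapprox D^{788}$. So Lemma \ref{weylsums} applies with
\[E\lessapprox Q\,\Lambda\,\nu^{-1}\,H^{-j}\,(1+D^{4j}/X).\]
By H\"older's inequality, the truncated form of \eqref{shifted} is
\[\lessapprox Q\,\Lambda\,\nu^{-1}\bigl(H^{-j}(1+D^{4j}/X)\bigr)^{1/((j+1)(j+2))}.\]
For $j=3,4,5,6$ the last factor is, by \eqref{Xlower},
\[\ll D^{-102/20},\quad D^{-160/30},\quad D^{-200/42},\quad D^{-240/56},\]
respectively. Each of these is less than $D^{-4}$, so \eqref{orbitgoal} holds. This proves \eqref{goal}, and with it Theorem \ref{smooth}.\qed

\section{Proofs of Theorems \ref{main} and \ref{asymptotic}}

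\paragraph{Proof of Theorem \ref{main}.} By \eqref{long}, we may assume that $\Delta\leqslant M^{3/4}$ and that $M$ is large. As in \cite{EHK,JV}, take a smooth partition of unity of $(M,M+\Delta)$ indexed by $\ell\in\mathbb Z$. Its $\ell$th member is supported in a subinterval of length $\Delta_\ell\asymp2^{-|\ell|}\Delta$, at distance $\asymp\Delta_\ell$ from the nearer endpoint, and has $j$th derivative $\ll_j\Delta_\ell^{-j}$.

We apply Theorem \ref{smooth} to the members with $\Delta_\ell\geqslant1$. The others cover $O(1)$ integers, to which we apply \eqref{individual}. Altogether,
\[S(M,\Delta;\alpha)\ll M^{1/4}+\sum_\ell\bigl(\Delta_\ell^{1/6+\delta}\,M^{1/3-\delta}+\Delta_\ell\,M^{-1/4}\bigr),\]
and summing the geometric series finishes the proof.\qed

\paragraph{Proof of Theorem \ref{asymptotic}.} In the present range $\Delta^{1/2}T^{1/3-\delta}=o(\Delta M^{-1/4})$. Fix a small $\rho>0$. Take $w$ equal to one on $[\rho,1-\rho]$ and monotonic on each of the two remaining parts of $[0,1]$. By partial summation and Theorem \ref{main},
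\[S(M,\Delta;\alpha)=S_w+(O(\rho)+o(1))\,\Delta\,M^{-1/4},\]
uniformly in $\alpha$, with an implicit constant independent of $\rho$. Theorem \ref{smooth} now gives the upper bound on letting $\rho\to0$.

For the lower bound, let $n_1$ attain the maximum in the definition of $C_\psi$, and take $\alpha=\sqrt{n_1/M}$. In Section \ref{near} we may choose $h_0/k_0=0/1$. Then $Z\asymp M^{1/2}$, which exceeds $L^3T$, and $Y\asymp T$. So only one term satisfies \eqref{resonance}, namely $n=n_1$ with the minus sign. Its phase $\alpha u-2\sqrt{n_1u}$ is constant on $[M,M+\Delta]$ up to $O(\Delta^2M^{-3/2})=o(1)$. Hence
\[|S_w|=(C_\psi\|w\|_1+o(1))\,\Delta\,M^{-1/4},\]
and we let $\rho\to0$ once more.\qed

\end{document}
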